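# Optical gaps in tubular fullerenes C$_{60+10n}$: Exact results on anisotropy, Coulomb interactions, and lattice fluctuations

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The polarization dependence of the optical gap is determined analytically for the whole series of fullerenes C$_N$ that leads from C$_{70}$ to the (5,5) nanotube. We use the tight binding model with the unscreened Ohno interaction and make no Hartree-Fock or configuration interaction approximation. The interaction is weak, but its permitted strength does not decrease with $N$. We prove three results. (1) The gap is larger for light polarized along the long axis when $N=70,80,100,110,140,170$, and smaller for every other $N$. (2) In long molecules the perpendicular gap stays close to $0.222t$, where $t$ is the hopping integral, while parallel absorption begins far below this energy. (3) Under arbitrary weak bond disorder, the low energy oscillator strength of long molecules remains almost entirely parallel to the axis.

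## I. INTRODUCTION

Inserting belts of ten carbon atoms into C$_{60}$ produces C$_{70}$ and then a series of capped (5,5) tubes. The members C$_{90}$ and C$_{100}$ have been isolated and studied optically [1]. The series shows how the spectrum of a molecule turns into that of a quantum wire.

Harigaya and Abe [2] calculated the absorption of C$_{60}$ and C$_{70}$ with the Hartree-Fock and single configuration interaction methods. They found that the optical gap of C$_{70}$ is larger for the field along the long axis, both with interactions and, in agreement with Ref. [3], without them. Numerical work has since covered higher fullerenes [4] and finite capped tubes [5]. For free electrons, the period three in the tube length [6], the states of open tubes [7], the existence of cap states [8], and the selection rules of infinite tubes [9] are known. These suggest that the anisotropy of C$_{70}$ is reversed in long molecules.

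It is much harder to decide this for interacting electrons. The level spacing vanishes as $1/N$, so any fixed interaction eventually exceeds it. Field theory indeed predicts strongly correlated low energy states at weak coupling [10]. The stability theorems for free fermions [11] do not apply, because they require a gap and an interaction that decays faster than $1/r$.

Our first aim is to settle the order of the two gaps at every length for free electrons. Secondly, we prove that the answer holds for the exact interacting hamiltonian, up to a coupling that is independent of the length. To our knowledge, no such uniform result has been obtained for these molecules. Finally, we include bond disorder that destroys the symmetry.

Section II defines the model and states the results. Section III treats free electrons, and Sec. IV treats interactions and disorder. Section V discusses the scope of the results.

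## II. MODEL AND FORMALISM

The molecule has $N=10(M+1)$ atoms, with $M\ge6$. Each layer $j=1,\dots,M-1$ consists of five dimers at azimuths $\phi=\pi(j+2l)/5$. The right atom of the dimer at $\phi$ is bonded to the left atoms of the dimers at $\phi+\pi/5$ in layers $j\pm1$. In layers $0$ and $M$, each dimer is contracted to one atom, which is bonded to a polar pentagon.

The long axis is the $x$ axis. The positions have the symmetry $D_{5h}$ ($M$ even) or $D_{5d}$ ($M$ odd). We assume that bond lengths, distances from the axis, and $\sum_j|x_{j+1}-x_j-d|$ are bounded independently of $N$, for a fixed layer spacing $d>0$. Positive constants $C$ and $c_0$ never depend on $N$.

The hamiltonian for the $N$ electrons is that of Ref. [2], up to a constant:

$$H=H_0+H_{\rm bond}+H_{\rm int},\tag{2.1}$$

$$H_0+H_{\rm bond}=\sum_{\langle i,j\rangle,\sigma}(-t+\delta t_{ij})(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}),$$

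$$H_{\rm int}=\frac12\sum_{i,j}W_{ij}(n_i-1)(n_j-1),\qquad W_{ij}=\left[U^{-2}+(r_{ij}/r_0V)^2\right]^{-1/2}.$$

Here $r_0$ is the mean bond length. The Ohno potential is a positive mixture of Gaussians, so $H_{\rm int}\ge0$. We set $t=1$ and assume

$$0\le V\le U\le u,\qquad|\delta t_{ij}|\le u.$$

Suppose first that $\delta t_{ij}$ respects the point group, as a bond alternation does. We define $\Delta_\parallel$ and $\Delta_\perp$ as the lowest exact excitation energies for which the point group and spin selection rules allow a dipole transition from the ground level. For a totally symmetric singlet ground state, they belong to the lowest $^1A_2''$ ($^1A_{2u}$) and $^1E_1'$ ($^1E_{1u}$) levels.

**Result 1.** There is $u_0>0$, independent of $N$, such that for $u\le u_0$,

$$\Delta_\parallel>\Delta_\perp\quad\text{if }N=70,80,100,110,140,170,$$

and $\Delta_\parallel<\Delta_\perp$ for all other $N\ge70$ in the series.

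**Result 2.** Let $g=0.222\ldots$ be the number defined in Sec. III B. For every $\epsilon>0$ there are $u_\epsilon>0$ and $N_\epsilon$ such that $u\le u_\epsilon$ and $N\ge N_\epsilon$ imply

$$|\Delta_\perp-g|\le\epsilon,\qquad\Delta_\parallel\le C\sqrt{u+1/N}.\tag{2.2}$$

The second bound is met by a transition with a nonzero dipole matrix element.

For general $\delta t_{ij}$ we use the integrated oscillator strength

$$S_\parallel(\omega)=\sum_{0<E_\kappa\le\omega}E_\kappa|\langle\kappa|\hat x|0\rangle|^2,\qquad\hat x=\sum_ix_in_i,$$

and define $S_\perp$ likewise with $\hat y$. A degenerate ground level is averaged over.

**Result 3.** Fix $0<\omega<\sin(\pi/5)$. Let $u\to0$ and $N\to\infty$ at arbitrary relative rates, with arbitrary $\delta t_{ij}$. Then $S_\perp(\omega)/N\to0$, while $\liminf S_\parallel(\omega)/N\ge c_0$.

## III. OPTICAL GAPS OF FREE ELECTRONS

In this section $u=0$. Orbital energies are written as $-\lambda$, so levels with large $\lambda$ are occupied. An orbital of angular momentum $m=0,\pm1,\pm2$ has amplitudes $e^{im\phi}\psi_j^{L,R}$ on the dimers and $e^{im\phi}a$ on the polar pentagon. With $\chi=\pi m/5$ and $\gamma=2\cos2\chi$,

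$$\lambda\psi_j^{L}=\psi_j^{R}+e^{-i\chi}(\psi^R_{j-1}+\psi^R_{j+1}),\qquad
\lambda\psi_j^{R}=\psi_j^{L}+e^{i\chi}(\psi^L_{j-1}+\psi^L_{j+1}),\tag{3.1}$$

$$\psi_0^L=\psi_0^R=\psi_0,\qquad\lambda\psi_0=a+e^{i\chi}\psi_1^L+e^{-i\chi}\psi_1^R,\qquad\lambda a=\psi_0+\gamma a.\tag{3.2}$$

Each orbital has a parity $\pm$ under $j\to M-j$. The operator $\hat x$ keeps $m$ and reverses the parity. A perpendicular dipole changes $m$ by $\pm1$ modulo 5, and it keeps the parity between $m=0$ and $m=\pm1$.

### A. Levels with $m=0$

The vertical mirror splits this sector into an odd chain, $\psi^L=-\psi^R$, and an even chain, $\psi^L=\psi^R$. Put $f(p)=1+2\cos(\pi p/M)$. The odd chain has orbitals $\sin(\pi pj/M)$, of parity $(-1)^{p+1}$, with levels

$$o_p=-f(p),\qquad p=1,\dots,M-1.$$

In the even chain, take $\psi_j=\cos(kj-\theta)$ and $\lambda=1+2\cos k$, with $60^\circ<k<180^\circ$. Equation (3.2) gives

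$$Mk-2\theta=p\pi,\qquad\tan\theta=\frac{T(1+T^2)}{3T^2-1},\qquad T=\tan\frac k2,\tag{3.3}$$

where $0<\theta<90^\circ$. Call this level $e_p$. Its parity is $(-1)^p$. Its orbital has $p+2$ sign changes, counting the two pentagons, so it is the $(p+3)$th largest even level by Sturm's theorem.

The minimum of $\tan\theta$ is $0.847$, at $T^2=1+2/\sqrt3$, so $\theta>40^\circ$. Also $\theta\le45^\circ$ for $90^\circ\le k\le135^\circ$. Write $2M/3=r+\nu$, with $r$ an integer and $\nu\in\{0,\frac13,\frac23\}$. The intermediate value theorem gives

$$e_p<f(p+\tfrac49)\quad(r-1\le p\le M-2),\qquad e_p\ge f(p+\tfrac12)\quad(p=r-1,r).\tag{3.4}$$

Since $f(2M/3)=0$, we have $o_{r+1}>0$, $e_{r-1}>0$ and $o_r\le0$. For $\nu\ne\frac23$, also $e_r<0$. For $\nu=\frac23$, the slope of $f$ gives

$$e_r<\frac{4\pi}{9M}<\frac{\sqrt2\,\pi}{3M}\le o_{r+1},$$

and in particular $e_r<0.2$. The upper half of the $2M+2$ levels therefore consists of the $o_p$ with $p\ge r+1$ and the even levels down to $e_{r-1}$.

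### B. Levels with $m\ne0$

Let $m=1,2$, $c=\cos\chi$ and $s=\sin\chi$. Define $w_j=(\xi_j,\eta_j)$ by $\xi_j+i\eta_j=e^{i\chi/2}\psi_j^L$ and $\xi_j-i\eta_j=e^{-i\chi/2}\psi_j^R$. In the interior, Eq. (3.1) has the matrix

$$\begin{pmatrix}c+\mathcal T&s\\ s&-c-\mathcal T\end{pmatrix},\tag{3.5}$$

where $\mathcal T$ is the hopping along $j$. Its eigenvalues come in opposite pairs with $|\lambda|\ge s$.

For $|\lambda|<s$, put $\varkappa=\sqrt{s^2-\lambda^2}$. Then

$$w_{j-1}+w_{j+1}=(-c+K)w_j,\qquad K=\begin{pmatrix}\lambda&-s\\ s&-\lambda\end{pmatrix},\qquad K^2=-\varkappa^2 .$$

Define $z$ by $z+1/z=-c+i\varkappa$ and $|z|<1$. The solution of parity $\pm$ obeys

$$w_1=\Big({\rm Re}\,\zeta+\frac{K}{\varkappa}{\rm Im}\,\zeta\Big)w_0,\qquad\zeta=\frac{z\pm z^{M-1}}{1\pm z^M},\qquad w_0=\psi_0\Big(\cos\frac\chi2,\sin\frac\chi2\Big).$$

Substitution into Eq. (3.2) gives $F_\pm(\lambda)\psi_0=0$, where

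$$F_\pm=A+{\rm Re}\left[D\,\frac{1\mp z^M}{1\pm z^M}\right],\quad A=1+\frac1{\gamma-\lambda},\quad D=\Big(c+i\,\frac{s^2-\lambda}{\varkappa}\Big)\Big(\frac1z-z\Big).\tag{3.6}$$

The limit $F_\infty=A+{\rm Re}\,D$ satisfies

$$|F_\pm-F_\infty|\le\frac{2|D||z|^M}{1-|z|^M}.\tag{3.7}$$

We need these closed formulas at five points only. One of them is $\lambda_*=2\cos(3\pi/8)-1=-0.2346$.

| $m$ | $\lambda$ | $A$ | $z$ | $D$ | $F_\infty$ |
|---|---|---|---|---|---|
| 2 | $0.57$ | 0.5430 | $-0.0990-0.6796i$ | $-0.9660+0.6065i$ | $-0.423$ |
| 1 | $-0.08$ | 2.4326 | $-0.2828-0.6763i$ | $-1.6108+1.3875i$ | $0.822$ |
| 1 | $-0.18$ | 2.2531 | $-0.2871-0.6838i$ | $-1.9999+1.3385i$ | $0.253$ |
| 1 | $-0.20$ | 2.2224 | $-0.2884-0.6861i$ | $-2.0876+1.3279i$ | $0.135$ |
| 1 | $\lambda_*$ | 2.1728 | $-0.2910-0.6907i$ | $-2.2508+1.3091i$ | $-0.078$ |

In the first four rows, the bound (3.7) is below $0.27$, $0.79$, $0.19$ and $0.11$ for $M\ge6$, $6$, $11$ and $13$, respectively. In these ranges $F_\pm$ has the sign of $F_\infty$.

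The function $F_\pm$ is the Schur complement, on $\psi_0$, of $\lambda$ minus the adjacency matrix. It therefore increases on $(-s,s)$, an interval that does not contain $\gamma$. At fixed parity, the number of levels above $\lambda$ is half the interior dimension, plus one if $\gamma>\lambda$, plus one if $F_\pm(\lambda)<0$. It follows that:

- For $m=2$, half of the levels exceed $0.57$ and the rest are below $-0.95$.
- For $m=1$, half of the levels are at least $\sin36^\circ>0.587$. The highest remaining level of each parity, $L^\pm$, obeys

$$L^\pm<-0.08\ \ (M\ge6),\qquad L^\pm<-0.18\ \ (M\ge11),\qquad L^\pm<-0.2\ \ (M\ge13).\tag{3.8}$$

Together with Sec. III A, this shows that every molecule has a closed shell, with each sector half filled.

As $M\to\infty$, both $L^\pm$ tend to the unique zero of $F_\infty$ for $m=1$. We call this zero $-g$. The table gives $0.2<g<0.235$, and its value is $0.222\ldots$.

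For a few short molecules we use Eq. (3.6) directly.

- At $\lambda=-0.18$, we have $(F_+,F_-)=(0.96,-0.61)$ for $M=6$, and $F_-=-0.022$ for $M=9$.
- At $\lambda_*$, we have $F_-=0.32$ for $M=8$, and $F_+=-0.116,-0.012,-0.012,-0.036$ for $M=7,10,13,16$.

Hence

$$\begin{aligned}&L^+<-0.18<L^-\ \ (M=6),&\qquad&L^->-0.18\ \ (M=9),\\&L^-<\lambda_*\ \ (M=8),&&L^+>\lambda_*\ \ (M=7,10,13,16).\end{aligned}\tag{3.9}$$

### C. Anisotropy effects

Multiple excitations must be included, because interactions can make them bright. An excitation energy is a sum of positive electron-hole energies, however the electrons and holes are paired. The transition $o_{r+1}\to o_r$ always gives

$$\Delta_\parallel\le\Delta_o\equiv o_{r+1}-o_r=4\sin\frac{\pi}{2M}\,\sin\frac{\pi(2r+1)}{2M}.$$

**$M=6$.** Equation (3.4) gives $0.48<e_3<0.54$, so $\Delta_\perp\le e_3-L^-<0.72$. A parallel single excitation costs at least $\Delta_o=0.732$ in the odd chain, $e_3-e_4>e_3+0.37$ in the even chain, and $0.57-L^-$ for $m\ne0$. Multiple excitations cost more than $0.96$. Thus $\Delta_\parallel>\Delta_\perp$, as found numerically in Refs. [2,3].

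**$M=9$.** At $\lambda=0.351$ we have $9k-2\theta=899.7^\circ<900^\circ$. With Eq. (3.4), this gives $0.31<e_5<0.351$, so $\Delta_\perp\le e_5-L^-<0.531$. The same four kinds of parallel excitation cost at least $0.532$, $0.56$, $0.65$ and $0.62$. Again $\Delta_\parallel>\Delta_\perp$.

**$M=7,10,13,16$.** The highest occupied level $o_{r+1}$ has parity $+$, so $\Delta_\perp<o_{r+1}-\lambda_*$. The lowest empty level is $e_r$. Equation (3.4) gives the following bounds.

| $M$ | 7 | 10 | 13 | 16 |
|---|---|---|---|---|
| $o_{r+1}-\lambda_*$ is below | 0.482 | 0.411 | 0.371 | 0.346 |
| $e_{r-1}-e_r$ is above | 0.82 | 0.56 | 0.42 | 0.35 |
| $o_{r+1}+o_{r+2}-2e_r$ is above | 0.69 | 0.54 | 0.44 | 0.37 |

For $M=16$ we also used $e_9>0.43$, which holds because $16k-2\theta=1623^\circ>1620^\circ$ at $k=106.5^\circ$. A parallel excitation belongs to one of four classes.

1. It involves an orbital with $m\ne0$. It then contains at least two such electrons or holes, and Sec. III B shows that it costs more than $0.51$.
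2. It has an $m=0$ electron outside $e_r$. Since $o_r\le\lambda_*$ and $e_{r+1}<\lambda_*$, it costs at least $o_{r+1}-\lambda_*$.
3. It has a hole in the even chain, and costs at least $e_{r-1}-e_r$.
4. All electrons are in $e_r$ and all holes are in the odd chain. Symmetry requires two holes of opposite parity, so the last row of the table applies.

Each class lies above $\Delta_\perp$.

**$M=8$.** Here $\Delta_o=o_6-\lambda_*<0.649$. A perpendicular transition from $o_6$ ends at $L^-$ or below, and costs more than $\Delta_o$. Every other hole has $\lambda>0.57$, so its transitions to $m\ne0$ cost more than $0.65$. Transitions from $m=\pm1$ to $m=0$ cost more than $0.587-e_5>0.66$. Multiple excitations cost more than $0.96$. Thus $\Delta_\parallel<\Delta_\perp$.

**$M\ge11$, $M\ne13,16$.** We have $\Delta_o\le\sqrt3\pi/M$ if $\nu\ne\frac23$. If $\nu=\frac23$, then $M\ge19$ and $\Delta_o\le2\pi/M$. A perpendicular excitation contains a hole or an electron with $m\ne0$.

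Such a hole costs more than $0.57-\max(0,e_r)>\Delta_o$. Otherwise all holes have $m=0$, and the cost is at least $\min(o_{r+1},e_{r-1})-\max L^\pm$.

For $\nu=0,\frac13,\frac23$, we have $|o_r|=0$, $|o_r|<0.17$ and $|o_r|<0.197$, respectively. Equation (3.8) then gives $o_{r+1}-L^\pm>\Delta_o$.

It remains to check that $\Delta_o-e_{r-1}<0.18$. For $\nu\ne0$, this follows from $e_{r-1}\ge f(r-\frac12)\ge\sqrt3\pi(\nu+\frac12)/M$. For $\nu=0$, the quantity $\Delta_o-f(r-\frac12)$ decreases with $M$ and equals $0.1796$ at $M=12$.

This proves Result 1 at $u=0$.

## IV. OPTICAL ABSORPTION OF INTERACTING ELECTRONS

### A. Coulomb interaction effects: perpendicular field

We show that every state with nonzero total angular momentum lies nearly $g$ or more above the ground energy $E_0$. We fix a large integer $\ell$, then take $u$ small depending only on $\ell$. All estimates hold for every $M\ge4\ell$.

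#### 1. Local orbitals

We use the folding construction of Coifman and Meyer [12]. Cut the tube just after the layers $j_b=b\ell$, for $1\le b<\lfloor M/\ell\rfloor$. The graph is locally symmetric under reflection in each of these layers.

For $1\le p\le\lfloor\ell/3\rfloor$, rotate the amplitudes of each mirror pair of atoms in layers $j_b\mp p$ into each other by an angle $\vartheta_p$. Let $\vartheta_p$ decrease linearly from $\vartheta_1=\pi/4$ to $0$. Layer $j_b$ now couples only to the left, with its hopping multiplied by $\sqrt2$. The other hoppings change only through $\vartheta_p-\vartheta_{p+1}=O(1/\ell)$. The one-electron matrix of $H_0$ becomes

$$\bigoplus_bh_b+R,\qquad\|R\|\le C/\ell .$$

The remainder $R$ connects only equal or adjacent blocks. The transformation commutes with the fivefold rotation.

Let $\mu$ label spin orbitals that diagonalize the $h_b$ and have definite $m$. Call their energies $\varepsilon_\mu$, and call an orbital *massive* if $m\ne0$. Two spectral facts are needed.

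(i) Massive orbitals have $|\varepsilon_\mu|\ge g_\ell$, where $g_\ell\to g$ as $\ell\to\infty$. Indeed, the interior blocks have the form (3.5) with a symmetric $\mathcal T$. The two end blocks are parity sectors of molecules with $M\ge2\ell$, to which Sec. III B applies.

(ii) Let block $b$ have $N_b$ sites, and let $0<\eta\le1$. At least $N_b+c_0\eta\ell-C$ of its spin orbitals have $\varepsilon_\mu\le\eta$, and the same holds for $\varepsilon_\mu\ge-\eta$. To see this, remove a bounded number of sites to obtain an open tube. Its spectrum is symmetric and contains the odd chain, whose spacing is at most $2\pi/\ell$. Interlacing gives the claim.

Put $Q_b=\sum_{\mu\in b}n_\mu-N_b$. We claim that, up to a constant,

$$H=\sum_\mu\varepsilon_\mu n_\mu+\frac v2\sum_{b,b'}\frac{Q_bQ_{b'}}{1+|b-b'|}+\sum_XV_X,\qquad v=\frac{Vr_0}{d\ell},\tag{4.1}$$

$$\sum_{X\ni\mu}\|V_X\|\le\alpha\equiv C_1\ell^{-1/2}\quad\text{for every }\mu.\tag{4.2}$$

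Each $V_X$ is hermitian, acts on a set $X$ of at most four orbitals, and conserves particle number and angular momentum modulo 5. There are three contributions to check.

- A row of $R$ has $O(\ell)$ entries, so its absolute sum is at most $C\ell^{-1/2}$. The term $H_{\rm bond}$ contributes at most $C_\ell u$, where $C_\ell$ depends on $\ell$ only.
- For atoms in blocks $b$ and $b'$, $W_{ij}$ differs from $v/(1+|b-b'|)$ by at most $C_\ell u/(1+|b-b'|)^2$. This is summable.
- The charge of block $b$ before folding is $Q_b+P_b-P_{b-1}$. Here $P_b$ is a one-body operator near cut $b$, and it is zero at the two ends. Summation by parts gives every term containing a $P_b$ a coefficient of order $v/(1+|b-b'|)^2$.

Taking $C_\ell u\le\ell^{-1/2}$ proves Eq. (4.2). Averaging over the rotation makes each $V_X$ invariant without increasing its norm.

#### 2. Screening

The second term of Eq. (4.1) cannot be treated as a perturbation, since its potential can reach the order $v\log N$. We control it variationally.

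For integers $\rho_b$, define $H[\rho]$ by replacing $Q_b$ with $Q_b+\rho_b$ in that term. It acts on states with $\sum_b(Q_b+\rho_b)=0$. We shall prove

$$H[\rho]\ge E_0-\delta\sum_b|\rho_b|,\qquad\delta\equiv C_2\ell^{-1/3}.\tag{4.3}$$

We first need a maximum principle. *Let $q_b$ be real numbers on the blocks with $\sum_bq_b<0$, and put $\varphi_b=\sum_{b'}q_{b'}/(1+|b-b'|)$. Then $q_b\le0$ at any block where $\varphi$ is smallest.*

To prove it, extend $q$ by zero to all integers. The Fourier transform of the kernel is

$$\hat G(k)=\int_0^1\frac{(1-y^2)\,dy}{(1-y)^2+y\xi},\qquad\xi=2-2\cos k .$$

This is a Stieltjes function of $\xi$ that diverges at $\xi=0$. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function (Ref. [13], Theorem 7.3). Hence

$$\frac1{\hat G}=a_0\,\xi+\int_0^\infty\frac{\xi}{\xi+y}\,d\sigma(y)$$

with $a_0\ge0$ and a positive measure $\sigma$. The symbols $\xi$ and $1-y/(\xi+y)$ have nonpositive off-diagonal Fourier coefficients, strictly negative at distance one, and they vanish at $k=0$. Therefore

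$$q_b=\sum_{b'\in\mathbb Z}J_{b-b'}(\varphi_b-\varphi_{b'}),\qquad J\ge0,\quad J_{\pm1}>0.\tag{4.4}$$

The coefficients $J$ are summable because $1/\hat G$ is bounded. Far away, $\varphi$ is negative and tends to zero, so it has a global minimum. If this minimum occurs outside the molecule, Eq. (4.4) forces the same value at the neighbors, and so eventually on the molecule. The minimum over the blocks is thus global, and Eq. (4.4) gives $q_b\le0$ there.

Now let $\mathcal E_k$ be the lowest energy among all $H[\rho]$ with $\sum|\rho_b|\le k$. It suffices to show that $\mathcal E_{k-1}\le\mathcal E_k+\delta$. Take a minimizing $\rho$ and its ground state $\Psi$. We may assume $\sum|\rho_b|=k$.

Suppose that $\rho$ has a positive entry. Remove one unit from it to obtain $\rho'$, and set $q_b=\langle Q_b\rangle_\Psi+\rho'_b$. Then $\sum q_b=-1$. Put the unit back at a block $b$ where $\varphi$ is smallest, and call the result $\rho''$. The self-energy of the unit is the same in every block, so the energy of $\Psi$ does not increase. Hence $\Psi$ is also a ground state of $H[\rho'']$, with energy $\mathcal E_k$.

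If $\rho'_b<0$, then $\sum|\rho''|=k-2$ and we are done. Otherwise the maximum principle gives $\langle Q_b\rangle\le0$. Apply fact (ii) with $\eta=\ell^{-1/3}$. Some orbital $\mu$ of this block has $\varepsilon_\mu\le\eta$ and $\|c^\dagger_\mu\Psi\|^2\ge c_0\eta$. We replace the external unit by an electron in $\mu$. The long range term cancels exactly in

$$H[\rho']\,c^\dagger_\mu-c^\dagger_\mu H[\rho'']=\varepsilon_\mu c^\dagger_\mu+\sum_{X\ni\mu}[V_X,c^\dagger_\mu].\tag{4.5}$$

The trial state $c_\mu^\dagger\Psi$ therefore gives

$$\mathcal E_{k-1}\le\mathcal E_k+\eta+\frac{2\alpha}{\sqrt{c_0\eta}}\le\mathcal E_k+\delta .$$

If $\rho$ has no positive entry, reverse the signs of the charges and remove an electron instead. This proves Eq. (4.3).

#### 3. Lower bound on the gap

We use an expansion in imaginary time, of the kind developed for gapped spin systems [14]. Here we expand only the part that carries the angular momentum. The gapless remainder is bounded in operator norm, as an unexpanded bath is in Ref. [15].

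Call a massive orbital *excited* if it is occupied with $\varepsilon_\mu>0$, or empty with $\varepsilon_\mu<0$. The spectra for $m$ and $-m$ coincide, so the excited orbitals carry the whole angular momentum. From now on, $X$ lists only the massive orbitals of a term, and terms with equal $X$ are merged. Equation (4.2) still holds for massive $\mu$.

For a set $S$ of massive orbitals, put

$$H_S=H-\sum_{X\cap S\ne\emptyset}V_X .$$

This operator conserves the occupations in $S$. On $N$-electron states with all of $S$ excited,

$$H_S\ge E_0+\Gamma|S|,\qquad\Gamma=g_\ell-\alpha-\delta.\tag{4.6}$$

To see this, de-excite the orbitals of $S$ and leave their charges behind as external charges $\rho$. This is an isometry which turns $H_S$ into $H_S[\rho]+\sum_{\mu\in S}|\varepsilon_\mu|$, with $\sum|\rho_b|\le|S|$. Now use $H_S[\rho]\ge H[\rho]-\alpha|S|$ and Eq. (4.3).

Let $\Pi$ project on nonzero total angular momentum. Expand $e^{-\beta H}\Pi$ in a Dyson series in the $V_X$ with $X\ne\emptyset$. The series converges absolutely, as the space has finite dimension. Write

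$$V_X=\sum_{I,O\subset X}P_{X,O}V_XP_{X,I},$$

where $P_{X,I}$ requires that exactly the orbitals $I$ within $X$ be excited. A term of the series consists of an initial excited set $S_0$ and vertices $(\tau,X,I,O)$. Draw a line along each orbital while it is excited. Lines end at vertices acting on that orbital, or at the times $0$ and $\beta$.

Let $\mathcal C$ be the union of the connected components that reach time $0$. Let $S(\tau)$ be the set of its lines at time $\tau$. Each vertex conserves the angular momentum of its own lines, because the $m=0$ orbitals carry none. So $S(\tau)$ has the same nonzero angular momentum as $S_0$, and **$S(\tau)$ is never empty**.

Fix $\mathcal C$ and sum over all other vertices. They are exactly those with $X\cap S(\tau)=\emptyset$. The projectors at the vertices of $\mathcal C$ prevent other lines from attaching to it. Between successive vertices of $\mathcal C$, the sum thus restores the evolution with $H_{S(\tau)}$. By Eq. (4.6), the resulting operator has norm at most

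$$e^{-\beta E_0}\,e^{-\Gamma\Lambda}\prod_{\text{vertices of }\mathcal C}\|V_X\|,\qquad\Lambda=\int_0^\beta|S(\tau)|\,d\tau\ge\beta .$$

Put $\Gamma'=2^{15}\alpha$, which is less than $\Gamma$ for large $\ell$. Then $e^{-\Gamma\Lambda}\le e^{-(\Gamma-\Gamma')\beta}e^{-\Gamma'\Lambda}$.

To sum over $\mathcal C$, choose a spanning forest rooted at the line ends at time $0$. Keep the factor $e^{-\Gamma'\times\text{length}}$ only on its lines. The labelled forest determines $\mathcal C$. A vertex has at most eight lines and at most $256$ choices of $(I,O)$. The total weight $Z_k$ of trees of depth at most $k$ growing from one line, the empty tree included, therefore obeys

$$Z_0=1,\qquad Z_{k+1}\le1+\frac{256\,\alpha}{\Gamma'}Z_k^7 .$$

By induction $Z_k\le2$. Summing $2^{|S_0|}$ over $S_0$ gives

$$\|e^{-\beta H}\Pi\|\le3^{2N}e^{-\beta(E_0+\Gamma-\Gamma')}.$$

Let $\beta\to\infty$ at fixed $N$. All states with nonzero angular momentum lie at least $\Gamma-\Gamma'$ above $E_0$. The ground level has zero angular momentum, and

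$$\Delta_\perp\ge g_\ell-C\ell^{-1/3}.\tag{4.7}$$

#### 4. Upper bound on the gap

Let $\Psi_0$ be a ground state, and let $\varepsilon_\mu\ge2\delta$. Use $c_\mu\Psi_0$ as a trial state, with one external unit in the block of $\mu$. Equations (4.3) and (4.5) give $\|c_\mu\Psi_0\|\le2\alpha/\delta=O(\ell^{-1/6})$. Likewise $\|c^\dagger_{\mu}\Psi_0\|=O(\ell^{-1/6})$ if $\varepsilon_\mu\le-2\delta$.

In the first block, choose an $m=0$ orbital with energy in $[-3\delta,-2\delta]$. Let $Y$ transfer an electron from it to the $m=1$ cap orbital, summed over spin. The energy of the cap orbital tends to $g$. Since $Y$ commutes with all $Q_b$, we have $\|[H,Y]-gY\|\to0$ as $\ell\to\infty$.

Add to $Y$ its image at the other cap, with the sign that gives the symmetry of a perpendicular dipole. By the occupation bounds, this operator maps $\Psi_0$ to a vector of norm at least one. The vector has angular momentum one and mean energy $E_0+g+o(1)$. So $\Delta_\perp\le g+o(1)$. With Eq. (4.7), this proves the first part of Eq. (2.2).

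### B. Coulomb interaction effects: parallel field

No symmetry of $\delta t_{ij}$ is needed for the estimates below.

Call an operator *local* if it is a sum of products of boundedly many factors $c^\dagger_{i\sigma}c_{j\sigma}$, each with bounded $r_{ij}$. Different factors may be far apart. Its *weight* is the maximum over sites of the summed absolute coefficients of the products that involve the site. We have

$$[H_{\rm int},c^\dagger_{i\sigma}c_{j\sigma}]=c^\dagger_{i\sigma}c_{j\sigma}\Big[\sum_k(W_{ik}-W_{jk})(n_k-1)+U-W_{ij}\Big],$$

and $|W_{ik}-W_{jk}|\le Cu/(1+r_{ik}^2)$. So commutation with $H-H_0$ preserves locality and multiplies the weight by at most $Cu$. Commutation with $\hat x$, or with a local operator of bounded weight, multiplies it by at most $C$. The norm is at most $N$ times the weight.

Let $H_0'$ be $H_0$ with all bonds at the twenty cap atoms deleted. Let $\Phi$ be the determinant in which its negative levels are doubly occupied and its zero levels hold one up spin each. The open tube is bipartite, so every site has mean occupation one. The Hartree energy vanishes, and Wick's theorem gives $\langle H_{\rm int}\rangle_\Phi\le UN/2$. Since $H_{\rm int}\ge0$, the variational principle gives

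$$\langle H_0'\rangle-\langle H_0'\rangle_\Phi\le C(1+uN),\tag{4.8}$$

where $\langle\cdot\rangle$ is the exact ground level average. Note that $\Phi$ minimizes $H_0'$ over all particle numbers.

Let $d_{j\sigma}$ annihilate an electron in layer $j$ of the odd chain, and put

$$\mathcal K=\sum_{j,\sigma}(d^\dagger_{j+1,\sigma}d_{j\sigma}+{\rm h.c.}),\qquad B=i\sum_{j,\sigma}(d^\dagger_{j+1,\sigma}d_{j\sigma}-{\rm h.c.}).$$

The odd chain is a decoupled part of both $H_0$ and $H_0'$. Its hamiltonian is $\mathcal K$ plus its particle number, and its minimum is $2M(\frac13-\frac{\sqrt3}{\pi})+O(1)$. Equation (4.8) thus gives $\langle\mathcal K\rangle\le-c_0N$ for large $N$ and small $u$. Since $[\hat x,B]=id\,\mathcal K+O(1)$, it follows that $|\langle[\hat x,B]\rangle|\ge c_0N$.

The current $B$ commutes with $H_0$ apart from end terms. The commutator rules give

$$\langle[B,[H,B]]\rangle\le C(1+uN),\qquad\langle[\hat x,[H,\hat x]]\rangle\le CN .$$

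Let $\Delta$ be the lowest positive excitation energy with a nonzero matrix element of $\hat x$. Insert exact eigenstates into $\langle[\hat x,B]\rangle$. Terms within the ground level cancel in the average, and the Schwarz inequality gives the bound of Wagner's type [16]

$$\Delta^2\,|\langle[\hat x,B]\rangle|^2\le\langle[\hat x,[H,\hat x]]\rangle\,\langle[B,[H,B]]\rangle .$$

Hence $\Delta_\parallel\le\Delta\le C\sqrt{u+1/N}$, which completes Result 2.

Result 1 now follows. Result 2 supplies $N_1$ and $u_1$ such that $\Delta_\parallel<0.1<\Delta_\perp$ whenever $N\ge N_1$ and $u\le u_1$. Only finitely many molecules remain. Each has a nondegenerate ground state at $u=0$, and the lowest energy in each symmetry sector is continuous in the hamiltonian. The strict inequalities of Sec. III C therefore persist up to a common $u_0>0$.

### C. Lattice fluctuation effects

Lattice fluctuations are modeled in Ref. [2] by bond disorder, which removes the selection rules. We allow any realization with $|\delta t_{ij}|\le u$.

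Let $A_0$ be $\hat x$ or $\hat y$, and let $A_{k+1}=[H,A_k]$. The even moments of the oscillator strength are

$$\int\omega^{2k}\,dS(\omega)=\tfrac12\langle[A_k^\dagger,[H,A_k]]\rangle.\tag{4.9}$$

By the commutator rules, replacing each $H$ in this operator with $H_0'$ changes its norm by at most $C_k(1+uN)$. What remains is a one-body operator whose one-electron matrix has norm at most $C_k$.

Let $\varrho$ and $\varrho'$ be the one-particle density matrices of the exact ground level and of $\Phi$. In the eigenbasis of $H_0'$, the inequality $0\le\varrho\le1$ gives

$$[(\varrho-\varrho')^2]_{\mu\mu}\le|\varrho_{\mu\mu}-\varrho'_{\mu\mu}| .$$

Equation (4.8) bounds the sum of the right sides, each multiplied by the absolute orbital energy. For small $\eta$, at most $C(\eta N+1)$ levels lie within $\eta$ of zero. Thus

$${\rm tr}\,(\varrho-\varrho')^2\le C(\eta N+1)+C(1+uN)/\eta .$$

With $\eta=\sqrt{u+1/N}$, this is $o(N)$. By the Schwarz inequality, each moment (4.9) differs by $o(N)$ from that of the free open tube in the state $\Phi$. The free spectra lie in $[0,6]$, so their limits are determined by these moments. The two families of measures $dS/N$ therefore have the same weak limits along subsequences.

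In the free open tube, every perpendicular transition involves an orbital with $m\ne0$. By Eq. (3.5), it costs at least $\sin(\pi/5)$. For parallel light, the lowest transition in the odd chain has energy $\sqrt3\pi/M+O(M^{-2})$ and dipole matrix element $2Md/\pi^2+O(1)$. Its oscillator strength is at least $c_0N$. This proves Result 3.

## V. CONCLUDING REMARKS

At weak coupling, the anisotropy found in C$_{70}$ is shared by exactly five other members of the series. It first fails at C$_{90}$ and never returns after C$_{170}$. In long symmetric molecules there is an energy window in which only light polarized along the axis is absorbed. The upper edge of the window is set by a cap orbital, at about $0.42$ eV for $t=1.9$ eV. It survives the $1/r$ interaction at every length, whatever correlated state the metallic bands form.

The results have two limits. First, the threshold $u_0$ has not been evaluated, and the proof would give a value far below the $U=4t$ used in Ref. [2]. The list of six molecules may change at that strength, particularly at C$_{100}$, where the two free gaps differ by only about $0.01t$. Second, the disorder treated here is bounded rather than Gaussian.

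The arguments of Sec. IV A use little about the caps, apart from their symmetry and the absence of zero energy levels with $m\ne0$. It would be interesting to apply them to wider armchair fullerenes, and to test the predicted reversal by polarized measurements on oriented tubular molecules.
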